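\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defe}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\bC}{\mathbb{C}}
\nc{\bZ}{\mathbb{Z}}
\nc{\cK}{\mathcal{K}}
\nc{\cO}{\mathcal{O}}
\nc{\cH}{\mathcal{H}}
\nc{\cZ}{\mathcal{Z}}
\nc{\cDt}{\mathcal{D}^\times}
\nc{\fg}{\mathfrak{g}}
\nc{\fj}{\mathfrak{j}}
\nc{\fk}{\mathfrak{k}}
\nc{\gl}{\mathfrak{gl}}
\nc{\hfg}{\widehat{\fg}}
\nc{\fgpp}{\fg(\!(t)\!)}
\nc{\fgbb}{\fg[\![t]\!]}
\nc{\bone}{\mathbf{1}}
\nc{\GL}{\mathrm{GL}}
\nc{\Op}{\mathrm{Op}}
\nc{\modd}{\textrm{-}\mathrm{mod}}
\nc{\dg}{\mathrm{diag}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

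\begin{document}

\title[On the conductor inequality]{A short proof of the conductor inequality in the local geometric Langlands correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamgarpour proved that the conductor of a categorical representation of the loop group of $\GL_n$ is at least the irregularity of the associated connection. We deduce this from the Feigin--Frenkel theorem by a leading term argument in a polynomial ring. The argument needs neither formulas for Segal--Sugawara operators nor estimates for their Fourier coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The arithmetic inequality}
Let $F$ be a non-Archimedean local field. The conductor of a generic irreducible representation of $\GL_n(F)$ is the first level at which a certain family of congruence subgroups has a nonzero fixed vector \cite{JPSS}. It agrees with the Artin conductor of the Langlands parameter, and so bounds the Swan conductor from above.

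\subsection{Rough version of the main result}
In the geometric theory of Frenkel and Gaitsgory \cite{FG}, the representations are categories acted on by the loop group, and the parameters are connections on the punctured disk. The role of the Swan conductor passes to the irregularity. Kamgarpour \cite{Kam} defined the conductor in this setting and proved the following; the precise statement is in \S\ref{ss:main}.

\begin{thm}[Kamgarpour]
The irregularity of a rank $n$ connection on the punctured disk does not exceed the conductor of the corresponding categorical representation of $\GL_n(\!(t)\!)$.
\end{thm}

The purpose of this note is to give a simpler proof. We show that if the conductor is $m\geq 1$, then the differential operator defining the connection satisfies every polynomial equation which holds for all the products
\[
(\partial_t+h_n)\cdots(\partial_t+h_1),\qquad h_1,\dots,h_{n-1}\in t^{-1}\bC[\![t]\!],\quad h_n\in t^{-m}\bC[\![t]\!].
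\]
For such products, the required bound follows from the Leibniz rule.

\subsection{Remarks on earlier work}
The only earlier proof I know is the one in \cite{Kam}. It uses the Feigin--Frenkel isomorphism, which enters the statement of the theorem, and the compatibility of this isomorphism with the Miura transformation. We take these as given too. We also keep two steps of \cite{Kam}: passing to a vector fixed by a prounipotent group, and concluding with the Komatsu--Malgrange formula. Between these steps, that proof relies on
\begin{itemize}
\item the determinantal Segal--Sugawara vectors of Chervov, Molev and Talalaev \cite{CT,CM};
\item the computation of their Harish-Chandra images, which matches them with the coefficients of an oper;
\item a vanishing theorem for Fourier coefficients of vertex operators, based on \cite{CK}.
\end{itemize}
None of the three is used here. They are replaced by Lemmas \ref{l:key} and \ref{l:HC}, which are short applications of the Poincar\'e--Birkhoff--Witt (PBW) theorem.

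Both lemmas have precedents. Lemma \ref{l:key} is a variant of the injectivity of the Chevalley restriction and Harish-Chandra maps; for truncated current algebras, cf.\ \cite{Geo}. The ordering of monomials behind Lemma \ref{l:HC} is adapted from the affine Harish-Chandra projection, cf.\ \cite[\S13.3]{Mol}. The idea of studying induced modules through Wakimoto modules appears in \cite{Fre05,FG} and, for irregular singularities, in \cite{Fed,KamJet}. Of these, \cite{KamJet} is the closest to this note. There the Wakimoto modules determine a higher residue, once the order of the pole is known from a theorem of Beilinson and Drinfeld. Here they give the order of the pole itself.

\subsection{Organisation of the text}
The definitions and the theorem are in \S\ref{s:formulation}. In \S\ref{s:smooth} we recall Wakimoto modules and prove the key lemma. In \S\ref{s:centre} we apply it to the centre and finish the proof.

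\section{Formulation of the main result}\label{s:formulation}

\subsection{Meromorphic connections}
Let $\cO=\bC[\![t]\!]$, let $\cK=\bC(\!(t)\!)$ with its valuation $\nu$, and let $\cDt=\operatorname{Spec}\cK$. An \emph{oper} of rank $n$ on $\cDt$ is a differential operator
\[
\chi=\partial_t^n+a_1\partial_t^{n-1}+\cdots+a_n,\qquad a_\ell\in\cK.
\]
These form the space $\Op_n(\cDt)\simeq\cK^n$. The connection underlying $\chi$ is $\nabla=\cK[\partial_t]/\cK[\partial_t]\chi$. Its irregularity is given by the Komatsu--Malgrange formula \cite{Mal}:
\begin{equation}\label{eq:Irr}
\Irr(\nabla)=\max\{0,\,-\nu(a_1)-1,\,\dots,\,-\nu(a_n)-n\}.
\end{equation}

\subsection{Categorical representations}
Let $\fg=\gl_n$, with matrix units $e_{ij}$, and write $x[r]=x\otimes t^r$. The affine algebra at the critical level is the central extension $\hfg_c=\fgpp\oplus\bC\bone$ with
\[
\big[x[r],y[s]\big]=[x,y][r+s]+r\delta_{r,-s}\big(\tr x\,\tr y-n\tr(xy)\big)\bone.
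\]
Put $U=U(\hfg_c)/(\bone-1)$ and let $I_N\subset U$ be the left ideal generated by $t^N\fgbb$. A $U$-module is \emph{smooth} if each vector is killed by some $I_N$. The centre $\cZ_c$ of $\varprojlim U/I_N$ acts functorially on smooth modules. Feigin and Frenkel \cite{FF,Fre07} constructed an isomorphism
\begin{equation}\label{eq:FF}
\cZ_c\simeq\bC[\Op_n(\cDt)],
\end{equation}
whose normalisation is recalled in \S\ref{ss:Wak}. Thus each $Z\in\cZ_c$ has a value $Z(\chi)$ at each oper, and each Laurent coefficient of each $a_\ell$ defines an element of $\cZ_c$.

The categorical representation attached to $\chi$ in \cite{FG} is the category $\hfg_c\modd_\chi$ of smooth modules on which every $Z\in\cZ_c$ acts by $Z(\chi)$.

\subsection{Conductor}
For $m\geq0$, let $K_m\subset\GL_n(\cO)$ be the group of matrices whose last row is congruent to $(0,\dots,0,1)$ modulo $t^m$, and let $\fk_m$ be its Lie algebra. A smooth module is \emph{$K_m$-equivariant} if the action of $\fk_m$ integrates to an algebraic action of $K_m$.

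\begin{defe}[{\cite[\S2.4]{Kam}}]
The conductor $\Cond(\hfg_c\modd_\chi)$ is the least $m\geq 0$ for which $\hfg_c\modd_\chi$ has a nonzero $K_m$-equivariant object. It is $\infty$ if there is no such $m$.
\end{defe}

\subsection{Main theorem}\label{ss:main}

\begin{thm}\label{t:main}
Let $\chi\in\Op_n(\cDt)$ have underlying connection $\nabla$. Then
\[
\Cond(\hfg_c\modd_\chi)\geq\Irr(\nabla).
\]
More precisely, if $m\geq1$ and $\hfg_c\modd_\chi$ has a nonzero $K_m$-equivariant object, then $\Irr(\nabla)\leq m-1$.
\end{thm}

The second assertion is the bound reached in \cite[\S4.4]{Kam}. It implies the first; for conductor $0$, take $m=1$ and use $K_1\subset K_0$. From now on, we fix $m\geq1$.

\subsection{Outline of the proof}
Every nonzero $K_m$-equivariant module receives a nonzero map from one induced module $M$, with generator $v_0$. For central $Z$, we expand $Zv_0$ in a PBW basis and keep only the monomials in the diagonal elements $e_{ii}[r]$. This diagonal part determines $Zv_0$ (Lemma \ref{l:key}), and it equals the value of $Z$ on a product of first order operators (Lemma \ref{l:HC}). So a function which vanishes on those products kills $v_0$, and therefore vanishes at $\chi$.

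\section{Smooth representations}\label{s:smooth}

We call the elements $e_{ij}[r]$ \emph{generators}. A generator is \emph{upper} if $i<j$ and \emph{diagonal} if $i=j$. The \emph{weight} of a monomial in the generators is the sum of the vectors $\epsilon_i-\epsilon_j\in\bZ^n$ over its factors $e_{ij}[r]$. A nonempty sum of negative roots is nonzero, so
\begin{equation}\label{eq:weight}
\text{a monomial of weight zero with an off-diagonal factor has an upper factor.}
\end{equation}

\subsection{Recollections on Wakimoto modules}\label{ss:Wak}
Let $h=(h_1,\dots,h_n)\in\cK^n$ and write $h_i=\sum_r h_{i,r}t^{-r-1}$. The \emph{Miura transform} of $h$ is the oper
\[
\mu(h)=(\partial_t+h_n)\cdots(\partial_t+h_1).
\]
The isomorphism \eqref{eq:FF} is constructed by means of the Wakimoto modules $W_h$. We need the following standard facts about them; see \cite[\S4 and \S12]{Fre05} or \cite[\S6.1 and \S8.3]{Fre07}.\footnote{These references treat simple Lie algebras. To pass from $\mathfrak{sl}_n$ to $\gl_n$, let the central element $\sum_i e_{ii}[r]$ act by $\sum_i h_{i,r}$, and replace $\partial_t$ by $\partial_t+\frac1n\sum_i h_i$. In the dual convention, $\mu(h)$ reads $(\partial_t-h_1)\cdots(\partial_t-h_n)$. Neither the signs nor the order of the factors matters below.}

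\begin{thm}[Feigin--Frenkel]\label{t:FF}
For each $h\in\cK^n$ there is a smooth module $W_h$ on which every $Z\in\cZ_c$ acts by $Z(\mu(h))$. It has a vector $w$ and a linear functional $w^*$ such that $w^*(w)=1$ and, for $i\leq j$,
\begin{equation}\label{eq:Wak}
e_{ij}[r]\,w=\delta_{ij}h_{i,r}\,w\quad(r\geq0),\qquad\quad
w^*\circ e_{ij}[r]=\delta_{ij}h_{i,r}\,w^*\quad(r<0).
\end{equation}
\end{thm}

Here $W_h$ is the Fock space of a $\beta\gamma$-system, $w$ is the vacuum, and $w^*$ takes the coefficient of the vacuum. The relations \eqref{eq:Wak} can be read off from the definition of the action. For $i\leq j$, the operator $e_{ij}[r]-\delta_{ij}h_{i,r}$ is a sum of normally ordered monomials, each containing one $\beta$, whose modes add up to $r$. Such a monomial ends with an annihilation operator if $r\geq0$, and begins with a creation operator if $r<0$.

\subsection{An induced module}\label{ss:M}
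Set
\[
m_1=\cdots=m_{n-1}=1,\qquad m_n=m.
\]
Let $J$ be the group of those $g\in K_m$ for which $g(0)$ is upper unitriangular. It is prounipotent, and its Lie algebra is
\begin{equation}\label{eq:j}
\fj=\bigoplus_{i<j}\cO\, e_{ij}\ \oplus\ \bigoplus_{i\geq j}t^{m_i}\cO\, e_{ij}.
\end{equation}
Let $M=U/U\fj$, and let $v_0$ be the image of $1$. The module $M$ is smooth.

Fix a total order on the generators in which the following blocks appear from left to right:
\begin{enumerate}
\item[(a)] the upper generators with $r<0$;
\item[(b)] the other generators with $r<0$;
\item[(c)] the generators with $r\geq0$ which are not in $\fj$;
\item[(d)] the generators in $\fj$ which are not upper;
\item[(e)] the upper generators with $r\geq0$.
\end{enumerate}
Blocks (d) and (e) consist of exactly the generators in $\fj$, so an ordered monomial with a factor in $\fj$ kills $v_0$. By the PBW theorem, the other ordered monomials, applied to $v_0$, form a basis of $M$. We use this basis to identify the vector space $M$ with the polynomial ring
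\[
P=\Sym\big(\fgpp/\fj\big),
\]
whose variables are the generators outside $\fj$. We say that $u\in M$ has weight zero if all its monomials do. Its \emph{diagonal part} $u^{\dg}$ is obtained by setting the off-diagonal variables equal to zero.

\subsection{The key lemma}

\begin{lem}\label{l:key}
Let $u\in M$ be a nonzero vector of weight zero with $\fj u=0$. Then $u^{\dg}\neq0$.
\end{lem}

\begin{proof}
Let $f\in P$ be the homogeneous part of $u$ of top degree. For $x\in\fj$ and a monomial $X$, we have $xXv_0=[x,X]v_0$. Hence, up to terms of lower degree, $x$ acts as the derivation $\ad x$ of $P$. It follows that $(\ad x)f=0$ for all $x\in\fj$.

Suppose $u^{\dg}=0$. Let $p\geq1$ be the least number of off-diagonal factors in a term of $f$, and let $f_p$ be the sum of the terms with exactly $p$ such factors. By \eqref{eq:weight}, $f_p$ involves a variable $e_{ij}[-s]$ with $i<j$ and $s\geq1$. Choose one with $s$ maximal, and put
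\[
x=e_{ji}[s+m_j-1]\in\fj.
\]
The derivation $\ad x$ sends $e_{ij}[-k]$ to $(e_{jj}-e_{ii})[s-k+m_j-1]$. It sends every variable not of this form to a multiple, possibly zero, of an off-diagonal variable. Collecting the terms of $(\ad x)f$ with $p-1$ off-diagonal factors, we therefore get
\[
\sum_{k=1}^{s}(e_{jj}-e_{ii})[s-k+m_j-1]\cdot\frac{\partial f_p}{\partial e_{ij}[-k]}=0.
\]
For $k<s$, the first factor lies in $\fj$ because $m_i\leq m_j$, so it is zero in $P$. For $k=s$, it is nonzero in $P$ because $e_{jj}[m_j-1]\notin\fj$. Hence $\partial f_p/\partial e_{ij}[-s]=0$, a contradiction.
\end{proof}

\section{Centre at the critical level}\label{s:centre}

\subsection{Action on the induced module}
Let
\[
\cH=t^{-m_1}\cO\times\cdots\times t^{-m_n}\cO=\{h\in\cK^n : h_{i,r}=0\text{ for }r\geq m_i\}.
\]
A diagonal part is a polynomial in the $e_{ii}[r]$ with $r<m_i$. We evaluate it at $h\in\cH$ by substituting $h_{i,r}$ for $e_{ii}[r]$. These coordinates are arbitrary, so the polynomial is determined by its values.

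\begin{lem}\label{l:HC}
Let $Z\in\cZ_c$. Then $Zv_0$ has weight zero, and $(Zv_0)^{\dg}(h)=Z(\mu(h))$ for all $h\in\cH$.
\end{lem}

\begin{proof}
Fix $h$, and choose $N$ so that $I_N$ kills both $v_0\in M$ and $w\in W_h$. Modulo $I_N$, the element $Z$ is uniquely a finite linear combination of ordered monomials $X$ in the generators with $r<N$. Since $Z$ commutes with all $e_{ii}[0]$, each $X$ has weight zero, and hence so does $Zv_0$. By Theorem \ref{t:FF}, $Z(\mu(h))=w^*(Zw)$. So it suffices to check that
\[
(Xv_0)^{\dg}(h)=w^*(Xw).
\]

Suppose all factors of $X$ are diagonal. Those with $r<0$ stand on the left, so by \eqref{eq:Wak} the right side is the product of the corresponding $h_{i,r}$. So is the left side; if some factor lies in $\fj$, then both this product and $Xv_0$ vanish.

Suppose $X$ has an off-diagonal factor. Then the left side is zero. By \eqref{eq:weight}, $X$ begins in block (a) or ends in block (e), so the right side is zero by \eqref{eq:Wak}.
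\end{proof}

\begin{prop}\label{p:ann}
An element $Z\in\cZ_c$ kills $v_0$ if and only if it vanishes on $\mu(\cH)$.
\end{prop}

\begin{proof}
We have $\fj Zv_0=Z\fj v_0=0$. Apply Lemmas \ref{l:key} and \ref{l:HC} to $Zv_0$.
\end{proof}

\subsection{Proof of the main theorem}
Let $V$ be a nonzero $K_m$-equivariant object of $\hfg_c\modd_\chi$. The prounipotent group $J$ fixes a nonzero vector $v\in V$, so there is a homomorphism $M\to V$ sending $v_0$ to $v$. Since $Zv=Z(\chi)v$, Proposition \ref{p:ann} shows that
\begin{equation}\label{eq:closure}
\text{every $Z\in\cZ_c$ which vanishes on $\mu(\cH)$ vanishes at $\chi$.}
\end{equation}

Let $h\in\cH$. By the Leibniz rule, the coefficient of $\partial_t^{n-\ell}$ in $\mu(h)$ is a linear combination of products of derivatives $\prod_{i\in S}h_i^{(k_i)}$, where $S\subset\{1,\dots,n\}$ and $\sum_{i\in S}(k_i+1)=\ell$. Such a product has a pole of order at most
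\[
\sum_{i\in S}(m_i+k_i)=\ell+\sum_{i\in S}(m_i-1)\leq\ell+m-1.
\]
Thus, for $k\geq\ell+m$, the coefficient of $t^{-k}$ in $a_\ell$ is a function on opers which vanishes on $\mu(\cH)$. By \eqref{eq:closure}, it vanishes at $\chi$. So the coefficients of $\chi$ satisfy $-\nu(a_\ell)-\ell\leq m-1$ for all $\ell$, and \eqref{eq:Irr} gives $\Irr(\nabla)\leq m-1$. \qed

\begin{rem}
Formula \eqref{eq:j} defines a Lie algebra for any integers $1\leq m_1\leq\cdots\leq m_n$, and the argument applies unchanged. It shows that if an object of $\hfg_c\modd_\chi$ has a nonzero vector killed by this Lie algebra, then $\Irr(\nabla)\leq\sum_i(m_i-1)$.
\end{rem}

\end{document}
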